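\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\ot}{\otimes}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\mm}{\mathfrak{m}}

\numberwithin{equation}{section}

\begin{document}

\title[Twisting of finite groups over the algebraic integers]{Twisting of finite groups over the algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}


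\keywords{Hopf orders; Drinfeld twists; triangular Hopf algebras; finite flat group schemes; Fitting subgroup}

\begin{abstract}
Let $J$ be a twist for a finite group $G$. We prove that the Hopf algebra $(\mathbb{C}G)^J$ has a Hopf order over a number ring if and only if $J$ is gauge equivalent to an integral twist for a finite flat model of $G$. We deduce that $J$ must then be trivial modulo the Fitting subgroup of $G$, and we prove the converse when that subgroup is abelian. In particular, no nontrivial twist of a finite nonabelian simple group has a Hopf order, which answers a question of Cuadra and Meir. We also construct semisimple Hopf algebras of prime power dimension without Hopf orders, and a semisimple Hopf algebra none of whose twists has one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite group, and let $J\in\mathbb{C}G\ot\mathbb{C}G$ be a Drinfeld twist, that is, a Hopf $2$-cocycle for the function algebra $\mathcal{O}(G)$. Conjugating the comultiplication of $\mathbb{C}G$ by $J$ gives a triangular semisimple Hopf algebra $(\mathbb{C}G)^J$, whose dual is the twisted function algebra ${}_J\mathcal{O}(G)_J$.

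Gauge classes of twists are the same as isomorphism classes of fiber functors on $\Rep(G)$. By \cite{Mo,EG}, they correspond to conjugacy classes of pairs $(H,V)$, where $H\subset G$ is a subgroup, the {\em support} of $J$, and $V$ is an irreducible projective representation of $H$ of dimension $|H|^{1/2}$.

The group algebra has the integral form $\mathbb{Z}G$, but twisting introduces denominators. So one may ask whether $(\mathbb{C}G)^J$ still has a {\em Hopf order}, i.e., a form over the ring of integers of a number field. The interest of Hopf orders goes back to Larson \cite{L1}. He proved that a semisimple Hopf algebra with a Hopf order satisfies Kaplansky's sixth conjecture: the dimensions of its simple modules divide its dimension.

Cuadra and Meir found the first semisimple Hopf algebras without Hopf orders. They are twists of certain groups of order $p^2q^2$ \cite{CM1}, and of alternating and symmetric groups \cite{CM2}. In \cite{CM2} they asked:

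\begin{quote}
{\em Let $G$ be a finite nonabelian simple group, and let $J$ be a nontrivial twist coming from an abelian subgroup. Can $(\mathbb{C}G)^J$ have a Hopf order over a number ring?}
\end{quote}

Carnovale, Cuadra and Masut \cite{CCM} showed that the answer is negative for the groups $PSL_2(q)$ and the Suzuki groups, and that every nonabelian simple group has at least one twist without a Hopf order. These proofs use character computations in the groups concerned. In the other direction, Cuadra and Meir \cite{CM3} constructed a Hopf order when the support is abelian and has a Lagrangian direct factor lying in an abelian normal subgroup of $G$. To our knowledge, no criterion applying to all $G$ and $J$ was available.

We give such a criterion, and use it to answer the question for all simple groups and all twists, with abelian support or not. The classification of finite simple groups is not used.

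Our use of the $R$-form follows Gelaki's study \cite{G} of twisted unipotent groups. There one first passes to the support $H$, where the one sided twisted algebra $\mathcal{O}(H)_J$ is simple, and the $R$-form identifies ${}_J\mathcal{O}(H)_J$ with the enveloping algebra of $H$ \cite[Section 3.2]{G}. For finite groups over a field, the analogs of both facts are classical \cite{Mo,R,EG}. We apply them to lattices. The first allows us to untwist a Hopf order. The second forces the untwisted order to contain $|H|^{-1/2}\sum_{h\in H}h$, and this restricts the position of $H$ in $G$.

Section \ref{prelim} fixes notation and states the results we quote.

Section \ref{structure} contains the structure theorem. We show that every Hopf order in $(\mathbb{C}G)^J$ can be enlarged to one containing the $R$-matrix (Lemma \ref{enlarge}), and that every such order is an integral twist of a Hopf order in $\mathbb{C}G$ (Theorem \ref{main}).

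In Section \ref{fitting} we translate this into group theory. If a Hopf order exists then $J$ is trivial modulo the Fitting subgroup $\Fit(G)$ (Theorem \ref{necessary}), which answers the question above (Corollary \ref{simple}). If $J$ is trivial modulo an abelian normal subgroup then a Hopf order exists (Theorem \ref{sufficient}). This decides the matter whenever $\Fit(G)$ is abelian (Corollary \ref{abelianfit}).

The examples in Section \ref{examples} show that neither implication can be reversed in general. Among them are semisimple Hopf algebras of prime power dimension without Hopf orders (Example \ref{pgroup}). When $\Fit(G)$ is nonabelian, Theorem \ref{main} is still a criterion, but we do not have a purely group theoretic form of it.

In Section \ref{gt} we extend the obstruction to group-theoretical Hopf algebras (Theorem \ref{gtthm}). This yields a semisimple Hopf algebra of dimension $360$ none of whose twists has a Hopf order (Example \ref{ex360}).

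\section{Preliminaries}\label{prelim}

We work over $k:=\overline{\mathbb{Q}}$, and write $\Zb\subset k$ for the ring of all algebraic integers. All Hopf algebras are finite dimensional. Nothing is lost by replacing $\mathbb{C}$ with $k$. Indeed, every twist for $\mathbb{C}G$ is gauge equivalent to one defined over $k$, and two $k$-forms of a complex Hopf algebra are isomorphic by the Nullstellensatz.

\subsection{Twists}\label{twists}
A twist for a Hopf algebra $A$ is an invertible element $F\in A\ot A$ such that
$$(\Delta\ot\id)(F)(F\ot1)=(\id\ot\Delta)(F)(1\ot F)$$
and $(\varepsilon\ot\id)(F)=(\id\ot\varepsilon)(F)=1$. The Hopf algebra $A^F$ is the algebra $A$ with comultiplication $\Delta^F(x):=F^{-1}\Delta(x)F$. The element $F^{-1}$ is a twist for $A^F$, and twisting by it gives back $A$.

If $u\in A$ is invertible and $\varepsilon(u)=1$, the twist
$$F^u:=\Delta(u)F(u^{-1}\ot u^{-1})$$
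is said to be gauge equivalent to $F$. The map $x\mapsto uxu^{-1}$ is a Hopf algebra isomorphism $A^F\to A^{F^u}$. We call $F$ {\em trivial} if it is gauge equivalent to $1\ot1$.

Let ${}_FA^*$ be the space $A^*$ with the multiplication and the $A$-action
\begin{equation}\label{onesided}
(ab)(y)=(a\ot b)(F^{-1}\Delta(y)),\qquad (x\cdot a)(y)=a(yx).
\end{equation}
It is a left $A$-module algebra with unit $\varepsilon$.

\subsection{The support}\label{support}
Let $J$ be a twist for $kG$. Then $A:=(kG)^J$ is triangular with $R$-matrix $R:=J_{21}^{-1}J$, and
$$R_+:A^*\to A,\qquad f\mapsto(f\ot\id)(R),$$
is a homomorphism of augmented algebras. The twist is {\em minimal} if $R_+$ is bijective.

Two one sided twisted algebras will be used. The first is the $G$-algebra ${}_J\mathcal{O}(G):={}_J(kG)^*$. The second is the $A$-module algebra $\mathcal{O}(G)_J:={}_{J^{-1}}A^*$, whose multiplication is dual to $y\mapsto\Delta(y)J$. Write $R=\sum R'\ot R''$. Since $J=J_{21}R$, we have
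\begin{equation}\label{rcomm}
ab=\sum(R''\cdot b)(R'\cdot a),\qquad a,b\in\mathcal{O}(G)_J.
\end{equation}

\begin{theorem}[\cite{Mo,EG}]\label{movshev}
Every twist $J$ for $kG$ is gauge equivalent to a minimal twist for a subgroup $H\subset G$, called its support, which is unique up to conjugacy. There is an irreducible projective representation $V$ of $H$, of dimension $|H|^{1/2}$, such that ${}_J\mathcal{O}(G)\cong\Ind_H^G\End(V)$ as $G$-algebras. If $J$ is minimal then $\mathcal{O}(G)_J$ is a matrix algebra.
\end{theorem}

In particular, $J$ is trivial if and only if ${}_J\mathcal{O}(G)$ is commutative. Let $N\subset G$ be a normal subgroup. We say that $J$ is {\em trivial modulo $N$} if its image $\bar J$ in $k[G/N]^{\ot2}$ is a trivial twist. The algebra ${}_{\bar J}\mathcal{O}(G/N)$ consists of the $N$-invariants in ${}_J\mathcal{O}(G)$, so it is a product of copies of $\End_{H\cap N}(V)$. Therefore
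\begin{equation}\label{multfree}
J\text{ is trivial modulo }N\iff V|_{H\cap N}\text{ is multiplicity free}.
\end{equation}

\subsection{Hopf orders}\label{orders}
Let $\oo$ be $\Zb$ or a valuation ring, with fraction field $K$. A {\em lattice} in a finite dimensional $K$-vector space is a finitely generated $\oo$-submodule that spans it. Since $\oo$ is a B\'ezout domain, lattices are free, and they meet subspaces in lattices.

A {\em Hopf order} in a Hopf algebra $A$ is a lattice $X$ which is a Hopf algebra over $\oo$ under the operations of $A$. Unless stated otherwise, $\oo=\Zb$. A Hopf algebra has a Hopf order in this sense if and only if it has one over some number ring, since only finitely many structure constants are involved.

Hopf orders pass to duals, to Hopf subalgebras (by intersection) and to Hopf quotients (by taking images). If a twist $F$ belongs to the unit group $(X\ot X)^\times$, then $X$ is also a Hopf order in $A^F$. The Hopf orders in $kG$ are the group algebras of the finite flat group schemes over $\Zb$ with generic fiber $G$, and each of them contains $G$.

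By \cite{P}, the left integrals in $X$ and in $X^*$ form free modules of rank $1$, whose generators pair to a unit. If $A$ is semisimple then so is $A^*$, and the integrals $e\in A$, $e'\in A^*$ with $\varepsilon(e)=e'(1)=1$ satisfy $e'(e)=1/\dim(A)$ \cite{LR}.

\subsection{Module algebras}
We need the following theorem of Skryabin and Van Oystaeyen.

\begin{theorem}[{\cite[Theorem 0.3 and Lemma 4.2]{SV}}]\label{svo}
Let $A$ be a Hopf algebra over any field, and let $B$ be a finite dimensional $A$-module algebra without nonzero nilpotent $A$-stable ideals. Then $B$ is a direct product of $A$-module algebras, none of which has a nonzero proper $A$-stable ideal.
\end{theorem}

\subsection{Valuations}\label{vals}
By a valuation of $k$ we mean an extension $v$ of a $p$-adic valuation of $\mathbb{Q}$, with $v(p)=1$. Its valuation ring is denoted by $\oo_v$. The valued field $(k,v)$ embeds in an algebraically closed, spherically complete field $(K,v)$ with $v(K^\times)=\mathbb{R}$ \cite{Po}. We use two properties of $K$.
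\begin{enumerate}
\item[(V1)] Let $W$ be a finite dimensional $K$-vector space, and let $w:W\to\mathbb{R}\cup\{\infty\}$ be finite on nonzero vectors, with $w(cb)=v(c)+w(b)$ and $w(b+b')\ge\min(w(b),w(b'))$. Then $W$ has a basis $\{b_i\}$ such that $w(\sum c_ib_i)=\min_iv(c_i)$ \cite[Section 2.4.4]{BGR}.
\item[(V2)] A finite system of conditions $f\ne0$ and $v(f)\ge v(g)$, where $f,g$ are polynomials over $k$, has a solution in $k$ if it has one in $K$. This is Robinson's model completeness theorem \cite{Ro}.
\end{enumerate}
To pass from valuation rings to $\Zb$ we use the following result.

\begin{theorem}[\cite{D}]\label{dade}
A homogeneous polynomial over $\Zb$ whose coefficients generate the unit ideal takes a unit value at some point with coordinates in $\Zb$.
\end{theorem}

\section{The structure of Hopf orders in $(kG)^J$}\label{structure}

\subsection{The $R$-matrix}
Call a Hopf order $X$ in $(kG)^J$ {\em triangular} if $R\in X\ot X$.

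\begin{lemma}\label{enlarge}
Every Hopf order $X$ in $A=(kG)^J$ is contained in a triangular one.
\end{lemma}

\begin{proof}
The lattice $X^*\ot X$ is a Hopf order in the Drinfeld double $D(A)$, and its tensor square contains the canonical $R$-matrix. The map $f\ot x\mapsto R_+(f)x$ is a surjective Hopf algebra homomorphism $D(A)\to A$, which sends the canonical $R$-matrix to $R$ \cite{R}. Hence $R_+(X^*)X$ is a triangular Hopf order containing $X$.
\end{proof}

\begin{lemma}\label{sqrt}
Let $J$ be a minimal twist for $H\subset G$. Every triangular Hopf order $X$ in $(kG)^J$ contains the element
$$\sigma_H:=|H|^{-1/2}\sum_{h\in H}h.$$
\end{lemma}

\begin{proof}
Since $X\cap kH$ is a triangular Hopf order in $(kH)^J$, we may assume that $G=H$. Let $e,e'$ be the normalized integrals of \ref{orders}, so that $e=|H|^{-1}\sum_hh$. Write $X\cap ke=\Zb\,ae$ and $X^*\cap ke'=\Zb\,be'$. Then $ab/|H|$ is a unit.

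The map $R_+$ is an isomorphism of augmented algebras, so $R_+(e')=e$. Moreover $R_+(X^*)\subset X$, so $a$ divides $b$. Thus $a^2$ divides $|H|$, and $\sigma_H=|H|^{1/2}e$ belongs to $X$.
\end{proof}

\subsection{Galois orders}\label{galois}
Let $X$ be a Hopf order over $\oo$ in a Hopf algebra $A$, and let $F$ be a twist for $A$. A {\em Galois order} in ${}_FA^*$ is an $X$-stable lattice $T$ which is a unital subalgebra, such that the map
$$j:T\ot X\to\End_\oo(T),\qquad j(a\ot x)(b):=a(x\cdot b),$$
is bijective. Both sides have rank $\dim(A)^2$, so it is enough that $j$ be surjective.

\begin{proposition}\label{normalbasis}
If ${}_FA^*$ contains a Galois order over $\Zb$, then $F$ is gauge equivalent to an element of $(X\ot X)^\times$.
\end{proposition}

\begin{proof}
Let $T$ be a Galois order, and let $C\subset A$ be the dual lattice. It is a right $X$-module, and we first show that it is free. Set $n:=\dim(A)$. Let $\kappa$ be a residue field of $\Zb$, and denote reduction to $\kappa$ by a subscript.

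The map $j$ is left $X$-linear for the diagonal action on its source and the action by composition on its target. The source is free of rank $n$, and the target is $T^{\oplus n}$. So $T_\kappa\cong X_\kappa$ by the Krull--Schmidt theorem. Since $X_\kappa$ is a Frobenius algebra, $C_\kappa\cong X_\kappa$ as right modules.

Fix bases of $X$ and $C$, and consider the polynomial on $C$ given by
$$c\mapsto\det(X\to C,\ x\mapsto cx).$$
We have shown that it is nonzero modulo every maximal ideal of $\Zb$. By Theorem \ref{dade}, $C=cX$ for some $c$, and $c$ is invertible in $A$. The unit $\varepsilon$ of $T$ is nonzero in every $T_\kappa$, so $\varepsilon(c)\in\Zb^\times$. After rescaling, $\varepsilon(c)=1$. Set $u:=c^{-1}$ and
$$E:=(F^u)^{-1}=(u\ot u)F^{-1}\Delta(c).$$
Since $T$ is a subalgebra, $F^{-1}\Delta(C)\subset C\ot C$. Hence $E\in X\ot X$.

It remains to show that $E$ is invertible in $X\ot X$. Consider the map
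$$\gamma:X\ot C\to C\ot C,\qquad x\ot y\mapsto F^{-1}\Delta(y)(x\ot1).$$
Suppose that $\sum a_i\ot b_i\in T_\kappa\ot T_\kappa$ annihilates the image of $\gamma_\kappa$. By (\ref{onesided}), $\sum(x\cdot a_i)b_i=0$ for all $x\in X_\kappa$. As $j$ is onto, $\sum\phi(a_i)b_i=0$ for all $\phi\in\End(T_\kappa)$, so $\sum a_i\ot b_i=0$. Thus every $\gamma_\kappa$ is onto, and therefore so is $\gamma$. But the image of $\gamma$ lies in $(c\ot c)E(X\ot X)$. Hence $E(X\ot X)=X\ot X$.
\end{proof}

\subsection{The minimal case}\label{mincase}
In this subsection, $J$ is a minimal twist for $kH$, $X$ is a triangular Hopf order in $A:=(kH)^J$, and $B:=\mathcal{O}(H)_J$. We construct a Galois order in $B$, first over a large valuation ring. The argument is modeled on the reduced fiber theorem of commutative algebra, with (\ref{rcomm}) in place of commutativity.

Fix a valuation $v$ of $k$, and let $K$ be as in \ref{vals}. Let $\oo$ be the valuation ring of $K$, $\mm$ its maximal ideal, and $\kappa:=\oo/\mm$. The field $\kappa$ is algebraically closed, and $\oo$ is henselian.

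\begin{proposition}\label{local}
The algebra $B\ot_kK$ contains a Galois order for $X\ot_{\Zb}\oo$.
\end{proposition}

\begin{proof}
We extend scalars without changing notation. Call an $\oo$-subalgebra of $B$ {\em admissible} if it is $X$-stable, spans $B$, and is contained in some lattice. For $c\neq0$ of large valuation, the lattice $T_0:=\oo1+cX^*$ is admissible.

{\em Step 1: there is a maximal admissible subalgebra.} The powers of an element $b$ of an admissible subalgebra lie in a fixed lattice, so the eigenvalues of left multiplication by $b$ lie in $\oo$. The trace form of the matrix algebra $B$ is nondegenerate. Hence every admissible subalgebra containing $T_0$ lies in the dual lattice of $T_0$ with respect to this form. By Zorn's lemma, there is a maximal admissible subalgebra $T$.

{\em Step 2: $T$ is a lattice.} Set $w(b):=\sup\{v(c)\mid b\in cT\}$. This function satisfies the hypotheses of (V1). Also $w(bb')\ge w(b)+w(b')$, and $w(x\cdot b)\ge w(b)$ for $x\in X$. By (V1), the set $\{b\mid w(b)\ge0\}$ is a lattice. It is an admissible subalgebra containing $T$, so it equals $T$.

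{\em Step 3: $T_\kappa$ has no nonzero nilpotent $X$-stable ideals.} Otherwise it has a nonzero stable ideal $I$ with $I^2=0$. Lift a nonzero element of $I$ to $t\in T$, and set $M:=X\cdot t$. The $\oo$-module $M^2$ is finitely generated and lies in $\mm T$, so $M^2\subset c^2T$ for some nonzero $c\in\mm$. Since $R\in X\ot X$, and $M$ and $T$ are $X$-stable, (\ref{rcomm}) gives $MT=TM$. Therefore
$$(c^{-1}MT)^2=c^{-2}M^2T\subset T,$$
and $T+c^{-1}MT$ is admissible. It contains $c^{-1}t\notin T$, which contradicts maximality.

{\em Step 4: $T_\kappa$ has no nonzero proper $X$-stable ideals.} By Step 3 and Theorem \ref{svo}, it suffices to show that every central idempotent of $T_\kappa$ is $0$ or $1$. Such an idempotent lifts to an idempotent $z\in T$, since $\oo$ is henselian. The direct summands $zT(1-z)$ and $(1-z)Tz$ of $T$ vanish modulo $\mm$, so they are zero. Thus $z$ is central in the matrix algebra $B$, and $z\in\{0,1\}$.

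{\em Step 5: $T$ is Galois.} By (\ref{rcomm}), every $X$-stable left ideal of $T_\kappa$ is two sided. So by Step 4, the image of $j_\kappa$ acts irreducibly on $T_\kappa$. This image is a subalgebra, so it equals $\End(T_\kappa)$ by Burnside's theorem. By Nakayama's lemma, $j$ is onto.
\end{proof}

\begin{theorem}\label{global}
The algebra $B$ contains a Galois order over $\Zb$.
\end{theorem}

\begin{proof}
Fix a basis of $X$. A basis of $B$ spans a Galois order over a valuation ring if and only if two conditions hold. First, the coordinates of $1$ and the structure constants of the multiplication and of the $X$-action must be integral. Second, the determinant of $j$ must be a unit. These are conditions of the kind allowed in (V2) on the coordinates of the basis. So by Proposition \ref{local}, $B$ contains a Galois order over $\oo_v$ for every valuation $v$ of $k$. In particular, $j$ is bijective over $k$.

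It remains to patch. Choose a number field $L$ over which $J$ and the basis of $X$ are defined. Then $X^*$ is a Galois order at all but finitely many primes of $L$, since at almost all primes $J$ lies in $X\ot X$ and $\det(j)$ is a unit. Over each exceptional prime, pick a valuation $v$ and a Galois order over $\oo_v$. These finitely many orders have bases defined over a finite Galois extension $L'$ of $L$. Applying $\mathrm{Gal}(L'/L)$, we get a Galois order at every prime of $L'$ lying over an exceptional prime.

There is a lattice over the integers of $L'$ which has these localizations, and which agrees with $X^*$ at all other primes. The defining conditions of a Galois order are local, so its extension to $\Zb$ is a Galois order.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{main}
Let $J$ be a twist for $kG$.
\begin{enumerate}
\item
Suppose that $J$ is a minimal twist for $H\subset G$, and let $X$ be a triangular Hopf order in $(kG)^J$. Then there is an invertible $u\in kH$ with $\varepsilon(u)=1$ such that $Y:=uXu^{-1}$ is a Hopf order in $kG$ and $J^u\in(Y\ot Y)^\times$. Moreover, $\sigma_H\in Y$.
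\item
The Hopf algebra $(kG)^J$ has a Hopf order if and only if $J$ is gauge equivalent to an element of $(Y\ot Y)^\times$ for some Hopf order $Y$ in $kG$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Theorem \ref{global} and Proposition \ref{normalbasis} to the Hopf algebra $(kH)^J$, its triangular Hopf order $X\cap kH$, and its twist $J^{-1}$. We get an invertible element of $kH$ with counit $1$, which we write as $u^{-1}$, such that
$$F:=\Delta^J(u^{-1})J^{-1}(u\ot u)=J^{-1}\Delta(u^{-1})(u\ot u)\in(X\ot X)^\times.$$
Hence $X$ is a Hopf order in $((kG)^J)^F$. Conjugation by $u$ is an isomorphism from this Hopf algebra onto $((kG)^J)^{J^{-1}}=kG$, so $Y$ is a Hopf order in $kG$. Also
$$J^u=(u\ot u)F^{-1}(u\ot u)^{-1}\in(Y\ot Y)^\times.$$
Finally, $\sigma_H\in X$ by Lemma \ref{sqrt}, and $\sigma_H$ commutes with $u$.

(2) The ``if'' part follows from \ref{twists} and \ref{orders}. The ``only if'' part follows from Theorem \ref{movshev}, Lemma \ref{enlarge} and (1).
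\end{proof}

\section{The role of the Fitting subgroup}\label{fitting}

Recall that $\Fit(G)$ is the largest nilpotent normal subgroup of $G$.

\subsection{Larson's valuation}\label{larson}
Let $Y$ be a Hopf order in $kG$, let $v$ be a valuation of $k$ over $p$, and set $Y_v:=Y\ot\oo_v$. Following Larson \cite{L2}, for $g\in G$ set
$$\nu(g):=\max\{v(c)\mid g-1\in cY_v\},$$
so that $\nu(1)=\infty$. For $g\ne1$, choose $f_g\in Y_v^*$ with $f_g(1)=0$ and $v(f_g(g))=\nu(g)$; a suitable dual basis vector, minus a constant, will do. Note that $Y_v^*$ is a ring of functions on $G$ under pointwise multiplication. The next lemma is standard, and we include the proof.

\begin{lemma}\label{nu}
The following hold:
\begin{enumerate}
\item
$\nu$ is a class function, $\nu(gh)\ge\min(\nu(g),\nu(h))$, and $\nu([g,h])\ge\nu(g)+\nu(h)$.
\item
If $g\ne1$ then $\nu(g)\le1/(p-1)$.
\item
$N_v:=\{g\mid\nu(g)>0\}$ is a normal $p$-subgroup of $G$, and its characteristic function belongs to $Y_v^*$.
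\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from $G\subset Y$ and the identities $gh-1=g(h-1)+(g-1)$ and $gh-hg=(g-1)(h-1)-(h-1)(g-1)$.

(2) Let $\ell$ be a prime dividing the order of $g$, and let $\zeta$ be a primitive $\ell$-th root of unity. If $g-1\in cY_v$, then $(\zeta-1)/c$ is an eigenvalue of an operator on the lattice $Y_v$. So $\nu(g)\le v(\zeta-1)$, which is $1/(p-1)$ if $\ell=p$ and $0$ otherwise.

(3) The first claim follows from (1) and the proof of (2). The function
$$f:=\prod_{g\notin N_v}\bigl(1-f_g/f_g(g)\bigr)$$
lies in $Y_v^*$, vanishes outside $N_v$, and takes unit values on $N_v$. Hence $1-\prod_{g\in N_v}(1-f/f(g))$ lies in $Y_v^*$, and it is the characteristic function of $N_v$.
\end{proof}

\subsection{The obstruction}

\begin{theorem}\label{necessary}
If $(kG)^J$ has a Hopf order then $J$ is trivial modulo $\Fit(G)$.
\end{theorem}

\begin{proof}
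By Theorem \ref{main}(2), we may assume that $J\in(Y\ot Y)^\times$ for a Hopf order $Y$ in $kG$. For each valuation $v$, the subgroup $\Fit(G)$ is a union of cosets of $N_v$, and $Y_v^*$ is stable under translation by $G$. So by Lemma \ref{nu}(3), the characteristic function of $\Fit(G)$ lies in $Y_v^*$ for all $v$, hence in $Y^*$.

Let $\bar G:=G/\Fit(G)$, and let $\bar Y$ and $\bar J$ be the images of $Y$ and $J$. Let $\tau:k\bar G\to k$ be the coefficient of the identity element. We have shown that $\tau(\bar Y)\subset\Zb$.

Choose $u$ such that $\bar J^u$ is a minimal twist for a subgroup $\bar H\subset\bar G$. Since $\bar Y$ is a triangular Hopf order in $(k\bar G)^{\bar J}$, the lattice $u\bar Yu^{-1}$ is a triangular Hopf order in $(k\bar G)^{\bar J^u}$. By Lemma \ref{sqrt}, it contains $\sigma_{\bar H}$. As $\tau$ is a trace, $|\bar H|^{-1/2}=\tau(\sigma_{\bar H})$ is an algebraic integer. Hence $\bar H=1$.
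\end{proof}

\begin{corollary}\label{simple}
Suppose that $G$ has no nontrivial abelian normal subgroup. Then $(kG)^J$ has a Hopf order if and only if $J$ is trivial. In particular, no nontrivial twist of a nonabelian simple group, or of a symmetric group $S_n$ with $n\ge5$, has a Hopf order. \qed
\end{corollary}

\subsection{Existence}
The Hopf order $Y$ in the next proof is the one used in \cite{CM3}. The new point is that the support is arbitrary.

\begin{theorem}\label{sufficient}
If $J$ is trivial modulo an abelian normal subgroup $N\subset G$, then $(kG)^J$ has a Hopf order.
\end{theorem}

\begin{proof}
Let $\widehat N$ be the character group of $N$, and let $e_\chi\in kN$, $\chi\in\widehat N$, be the primitive idempotents. The elements $e_\chi g$, $g\in G$, span a Hopf order $Y$ in $kG$. By Proposition \ref{normalbasis}, it suffices to find a Galois order for $Y$ in $B:={}_J\mathcal{O}(G)$.

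The action of $N$ gives an algebra grading $B=\bigoplus_\chi B_\chi$. By assumption, $B_1\cong\mathcal{O}(G/N)$. So $B_1$ has a basis of primitive idempotents $\epsilon_t$, which $G$ permutes transitively.

The map $a\ot b\mapsto(g\mapsto(g\cdot a)b)$ from $B\ot B$ to the space of $B$-valued functions on $G$ is bijective, because it is dual to the bijection $x\ot y\mapsto J^{-1}\Delta(y)(x\ot1)$. So for each $\chi$, there are $a_i,b_i$ with $\sum(g\cdot a_i)b_i=\chi(g)1$ for all $g\in N$. Taking homogeneous components, we get $1\in B_\chi B_{\chi^{-1}}$. Thus each $B_\chi$ is an invertible $B_1$-bimodule. Since $B_1$ is a product of copies of $k$, each $B_\chi$ contains a unit of $B$.

Let $U$ be the group of homogeneous units of $B$, and let $\mu$ be the torsion subgroup of $B_1^\times$. The group $(U/\mu)\rtimes G$ is an extension of the finite group $\widehat N\rtimes G$ by the $\mathbb{Q}$-vector space $W:=B_1^\times/\mu$. This extension splits, since $H^2(\widehat N\rtimes G,W)=0$. The complement can be chosen to contain $G$, since $H^1(G,W)=0$. Therefore $U$ has a $G$-stable subgroup $U_0$ which maps onto $\widehat N$ with kernel $\mu$. Choose $u_\chi\in U_0\cap B_\chi$, and set
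$$T:=\bigoplus_{t,\chi}\Zb\,\epsilon_tu_\chi.$$
The groups $U_0$ and $G$ permute the $\epsilon_t$, and $\mu\subset\bigoplus_t\Zb\epsilon_t$. Hence $T$ is a $Y$-stable subalgebra.

The image of $j$ is a subalgebra of $\End(T)$. It contains the projections onto all the lines $\Zb\epsilon_tu_\chi$, namely the operators $j(\epsilon_t\ot e_\chi)$. It also contains the action of $G$ and left multiplication by $U_0$. These invertible operators together permute the lines transitively. So $j$ is onto.
\end{proof}

\begin{corollary}\label{abelianfit}
Suppose that $\Fit(G)$ is abelian, and let $J$ correspond to the pair $(H,V)$. Then $(kG)^J$ has a Hopf order if and only if the restriction of $V$ to $H\cap\Fit(G)$ is multiplicity free.
\end{corollary}

\begin{proof}
Combine Theorems \ref{necessary} and \ref{sufficient} with (\ref{multfree}).
\end{proof}

\subsection{A bound on the nilpotency class}
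Theorem \ref{necessary} says nothing about nilpotent groups, but Theorem \ref{main} does.

\begin{proposition}\label{class}
Suppose that $J$ has support $H\cong(\mathbb{Z}/p)^2$, and that $(kG)^J$ has a Hopf order. Then some nontrivial element of $H$ lies in a normal $p$-subgroup of $G$ of nilpotency class at most $p+1$.
\end{proposition}

\begin{proof}
By Lemma \ref{enlarge} and Theorem \ref{main}(1), some Hopf order $Y$ in $kG$ contains $\sigma_H$. Take $v$ over $p$, and use the notation of \ref{larson}. The function $f:=\prod_{h\in H\setminus\{1\}}(f_h(h)-f_h)$ lies in $Y_v^*$ and vanishes on $H\setminus\{1\}$. Hence $f(\sigma_H)=f(1)/p$ lies in $\oo_v$. This says that
$$\sum_{h\in H\setminus\{1\}}\nu(h)\ge1.$$
So the set $N:=\{g\mid\nu(g)\ge1/(p^2-1)\}$ meets $H$ nontrivially. By Lemma \ref{nu}, $N$ is a normal $p$-subgroup. On the $(p+2)$-nd term of its lower central series we have $\nu\ge(p+2)/(p^2-1)>1/(p-1)$, so that term is trivial.
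\end{proof}

\section{Examples}\label{examples}

Let $H=\langle a\rangle\times\langle b\rangle\cong(\mathbb{Z}/p)^2$, and let $\zeta$ be a primitive $p$-th root of unity. Let $e_i\in k\langle a\rangle$ and $e'_i\in k\langle b\rangle$ be the idempotents on which $a$ and $b$ act by $\zeta^i$. Throughout this section, $J$ is the minimal twist
$$J:=\sum_{i,j=0}^{p-1}\zeta^{ij}e_i\ot e'_j$$
for $H$, viewed as a twist for a group $G\supset H$. By (\ref{multfree}), $J$ is trivial modulo $N$ if and only if $H\cap N\ne1$.

\begin{example}
Let $\ell$ be a prime such that $p$ divides $\ell-1$, and let $G:=(\mathbb{Z}/\ell\rtimes\mathbb{Z}/p)^2$ with faithful action. Then $\Fit(G)=(\mathbb{Z}/\ell)^2$ meets $H$ trivially, so there is no Hopf order. Next let $G:=S_4$, $a:=(12)$ and $b:=(34)$. Then $\Fit(G)$ is abelian and contains $ab$, so there is a Hopf order. Both conclusions agree with \cite{CM1,CM2}.
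\end{example}

\begin{example}\label{pgroup}
Let $M:=\mathbb{Z}[\zeta]/(1-\zeta)^{p+3}$, and let $P:=M\rtimes\langle s\rangle$, where $s$ has order $p$ and acts by $\zeta$. The normal closure of $s$ in $P$ is $(1-\zeta)M\rtimes\langle s\rangle$. For $i\ge2$, the $i$-th term of its lower central series is $(1-\zeta)^iM$. So it has class $p+2$.

Let $G:=P\times P$, $a:=(s,1)$ and $b:=(1,s)$. For every nontrivial element of $H$, one of the two projections maps its normal closure onto that of $s$. So by Proposition \ref{class}, $(kG)^J$ is a semisimple Hopf algebra of dimension $p^{2p+8}$ without a Hopf order. Since $\Fit(G)=G$, the converse of Theorem \ref{necessary} is false.
\end{example}

\begin{example}
Let $p$ be odd, and let $E$ be the Heisenberg group of order $p^5$ and exponent $p$, with center $\langle z\rangle$. Set $G:=E\rtimes Sp_4(\mathbb{F}_p)$, and choose $H\subset E$ with $H\cap\langle z\rangle=1$. The action on $E/\langle z\rangle$ is irreducible, so every abelian normal subgroup of $G$ meets $H$ trivially. Thus Theorem \ref{sufficient} does not apply. We show that $(kG)^J$ nevertheless has a Hopf order.

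Let $\pi:=(\zeta-1)^{1/2}$. Let $Y$ be the $\Zb$-algebra generated by $G$ and the elements
$$x_g:=(g-1)/\pi\quad(g\in E),\qquad y:=(z-1)/\pi^2.$$
This is an order of Larson's type \cite{L2}. Indeed, $x_g$ and $y$ are integral over $\Zb$, the element $y$ is central, $G$ permutes the $x_g$ by conjugation, and $x_gx_h-x_hx_g\in(\Zb E)y$. So $Y$ is a lattice. It is a Hopf order, since $\Delta(x_g)=x_g\ot g+1\ot x_g$ and $S(x_g)=x_{g^{-1}}$, and similar formulas hold for $y$.

Set $P_m(x):=\prod_{t=0}^{m-1}(x-\zeta^t)$. The $q$-binomial theorem at $q=\zeta$ gives
$$J=\sum_{m=0}^{p-1}\frac{P_m(a)\ot P_m(b)}{P_m(\zeta^m)}.$$
Here $P_m(a),P_m(b)\in\pi^mY$, and $P_m(\zeta^m)$ is a unit times $\pi^{2m}$. Hence $J$ and $J^{-1}=J^{p-1}$ lie in $Y\ot Y$, and $Y$ is a Hopf order in $(kG)^J$.
\end{example}

\begin{question}
Can the bound $p+1$ in Proposition \ref{class} be replaced by $2$? By the last example, it cannot be replaced by $1$ when $p$ is odd.
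\end{question}

\section{Group-theoretical Hopf algebras}\label{gt}

Let $\omega$ be a $3$-cocycle on $G$. A subgroup $L\subset G$, together with a trivialization $\psi$ of $\omega|_L$, defines a module category over $\Vect_G^\omega$. Let $\mathcal{C}(G,\omega,L,\psi)$ be the dual fusion category.

By \cite{O}, the fiber functors on $\mathcal{C}(G,\omega,L_1,\psi_1)$ come from the pairs $(L_2,\psi_2)$ for which $G=L_1L_2$ and the $2$-cocycle $\xi:=\psi_1/\psi_2$ on $H:=L_1\cap L_2$ has a unique irreducible projective representation $V$. The corresponding module category of rank $1$ consists of the twisted $(L_1,L_2)$-equivariant vector bundles on $G$. Let $A$ be the Hopf algebra reconstructed from this fiber functor. Hopf algebras of this form are called group-theoretical.

\begin{theorem}\label{gtthm}
If $A$ has a Hopf order, then the restriction of $V$ to $H\cap\Fit(G)$ is multiplicity free. In particular, if $\Fit(G)=1$ then $L_1\cap L_2=1$.
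\end{theorem}

\begin{proof}
The category $\Rep(D(A))$ is the center of $\Rep(A)$, hence also the center of $\Vect_G^\omega$. Its objects supported at $1\in G$ form a fusion subcategory $\Rep(G)$. So $D(A)$ has a Hopf quotient $(kG)^J$, where $J$ is the twist given by restricting the fiber functor to $\Rep(G)$.

Taking the fiber at $1\in G$ identifies the equivariant vector bundles above with the projective representations of $H$ with cocycle $\xi^{\pm1}$, the sign depending on conventions. An object $W\in\Rep(G)$ acts on them by tensoring with $W|_H$. Thus $J$ corresponds to $(H,V)$ or to $(H,V^*)$.

If $X$ is a Hopf order in $A$, then the image of $X^*\ot X\subset D(A)$ is a Hopf order in $(kG)^J$. The claim now follows from Theorem \ref{necessary} and (\ref{multfree}).
\end{proof}

\begin{example}\label{ex360}
Let $G:=A_6$ and $\omega:=1$. Let $L_1:=A_5$ be a point stabilizer, and let $\psi_1$ represent the nontrivial class in $H^2(A_5,k^\times)$. Let $L_2:=S_4$, acting on the six edges of a tetrahedron, and let $\psi_2:=1$. Then $G=L_1L_2$, and $H\cong(\mathbb{Z}/2)^2$ is a Sylow $2$-subgroup of $L_1$. So $\psi_1$ restricts to the nontrivial class on $H$, which has a unique irreducible projective representation. We obtain a semisimple Hopf algebra $A$ of dimension $360$.

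Every twist of $A$ comes from another fiber functor on $\mathcal{C}(G,1,L_1,\psi_1)$, that is, from a pair $(L_2',\psi_2')$. If the twist had a Hopf order, then $L_1\cap L_2'=1$ by Theorem \ref{gtthm}, so $L_2'$ would act simply transitively on six points. An involution in $L_2'$ would then be a product of three transpositions, which is impossible in $A_6$. Hence no twist of $A$ has a Hopf order.
\end{example}

\begin{remark}
The divisibility property in Kaplansky's sixth conjecture depends only on the tensor category $\Rep(A)$. To prove it for $A$ by Larson's theorem, it would therefore be enough to find a Hopf order in some twist of $A$. This is possible for all the examples of \cite{CM1,CM2,CCM}, since they are twists of group algebras. Example \ref{ex360} shows that it is not possible in general.
\end{remark}

\end{document}
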